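\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact Stokes phenomena for asymmetric scalar preheating\\ with a rotating phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the matter-antimatter asymmetry of a complex scalar field with a time-dependent mass and an interaction $\Lambda(t)\phi^2+h.c.$, without expanding in $\Lambda$. An earlier exact WKB analysis concluded that the asymmetry requires interference through a special type of turning point, so that a pure rotation of $\Lambda$ generates none. We prove instead that every motion of the phase generates charge, for any mass history. For a linear passage of the inflaton and uniform rotation, we solve the connection problem of the fourth-order equation. The antiparticle number is exactly independent of $\Lambda$. The particle excess is given by a convergent series and obeys an exact sum rule. It stays finite for arbitrarily slow rotation, and in the semiclassical limit the production is completely asymmetric. For a general slowly varying $\Lambda$, we show that the asymmetry factorizes and contains no interference between the two Stokes multipliers.
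\end{abstract}

\section{Introduction}
The Universe contains about six baryons for every $10^{10}$ photons and almost no antibaryons~\cite{Planck}. A dynamical explanation has to violate the baryon number and must distinguish matter from antimatter~\cite{Sakharov}. A moving phase is an economical way to make this distinction. It drives both spontaneous baryogenesis~\cite{CK} and the Affleck-Dine mechanism~\cite{AD}. Since many particles may have been created from the vacuum during preheating~\cite{TB,KLS}, one would like to know how a moving phase biases this non-perturbative process.

\subsection{Asymmetry in preheating scenarios}
The decay of a rotating background into charged particles was calculated perturbatively in Ref.~\cite{DFRS}. Charge generation during preheating was formulated in Ref.~\cite{FKOT}, with CP violation treated as a perturbation, and was studied numerically in Ref.~\cite{EM17}. For the interaction $\Lambda\phi^2+h.c.$ and a constant mass, Ref.~\cite{EM18} found an asymmetry at order $|\Lambda|^2$ when the Fourier spectrum of $\Lambda$ is lopsided. The same operator with a rotating phase has been used to produce heavy particles during inflation~\cite{BKS,CY}. The Stokes phenomenon of strongly mixed inflationary fields is discussed in Ref.~\cite{GLR}.

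Our starting point is the exact WKB (EWKB) analysis of Enomoto and Matsuda~\cite{EM22}. They considered the fourth-order equation for the two real components of $\phi$ and reached two qualitative conclusions.
\begin{enumerate}
\item The asymmetry comes from the interference of different Stokes phenomena. It requires turning points that mix the two components, located at the complex zeros of $(\re\Lambda)^2+(\im\Lambda)^2$.
\item A pure rotation $\Lambda=\Lambda_0e^{i\theta(t)}$ has no such points and generates no asymmetry. The asymmetry found by expanding in small $\theta$ is spurious.
\end{enumerate}
We will show that these turning points are not necessary and that the second conclusion is incorrect. We replace both by quantitative statements.

\subsection{The Stokes phenomena and rotational motion}
Near a zero of the inflaton the mass is $m^2=m_0^2+g^2v^2t^2$. For $\Lambda=\Lambda_0e^{i\dot\theta t}$ with constant $\dot\theta>0$, define
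\begin{equation}\label{par}
E=\frac{k^2+m_0^2}{gv},\qquad \lambda=\frac{\Lambda_0}{gv}>0,\qquad 2\nu=\frac{\dot\theta}{\sqrt{gv}} .
\end{equation}
Our main result is that, for all values of these parameters, the final occupation numbers of particles and antiparticles satisfy
\begin{equation}\label{main}
\boxed{\ \bar n=e^{-\pi E},\qquad
n-\bar n=(1+e^{-\pi E})^2|B|^2=4e^{-\pi E}\sinh^2\frac{\pi\ell}{2}\ }
\end{equation}
Here $B$ is the convergent series (\ref{series}), and $\ell$ is a Floquet exponent. Reversing the rotation exchanges $n$ and $\bar n$. We prove that $\ell\to\lambda$, with an explicit error bound, both for slow rotation and in the semiclassical limit of Ref.~\cite{EM22}.

Two further results go beyond uniform rotation. Section~\ref{moving} gives a necessary and sufficient condition for charge generation with an arbitrary $m^2(t)$. Section~\ref{slow} gives the asymmetry for an arbitrary slowly varying $\Lambda(t)$.

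Several tools come from other fields. Contour integrals for linear level crossings go back to Demkov and Osherov~\cite{DO}. The triangular matrix behind Eq.~(\ref{main}) is a bosonic counterpart of the Brundobler-Elser formula and the no-go rule of multistate Landau-Zener theory~\cite{BE,Shytov,Sinitsyn}. The closest unitary problem is the four-state Landau-Zener grid of Ref.~\cite{MCS} (see Appendix~\ref{appLZ}). Our auxiliary system is of the confluent Heun type, whose monodromy has been used for the Rabi model~\cite{CAQ}. To our knowledge, Eq.~(\ref{main}) and its consequences for the asymmetry have not appeared before.

\section{Bosonic preheating with a complex mass term}
We consider
\begin{equation}
{\cal L}=|\dot\phi|^2-|\nabla\phi|^2-m^2(t)|\phi|^2+\tfrac12\left[\Lambda(t)\phi^2+h.c.\right],
\end{equation}
where $m^2$ is continuous and $\Lambda$ is continuously differentiable. Both are external backgrounds. With $\phi=(\varphi_1+i\varphi_2)/\sqrt2$, each Fourier mode obeys
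\begin{equation}\label{real}
\ddot\varphi+\Omega\varphi=0,\qquad \Omega=k^2+m^2-\re\Lambda\,\sigma_3+\im\Lambda\,\sigma_1 .
\end{equation}
The eigenvalues of $\Omega$ are $k^2+m^2\mp|\Lambda|$, which fixes our normalization of $\Lambda$. The charge density is $\varphi_2\dot\varphi_1-\varphi_1\dot\varphi_2$.

\subsection{Quantization and the asymptotic states}
Except in Section~\ref{moving}, we take $m^2=m_0^2+g^2v^2t^2$ and use units with $gv=1$. The pair $(\phi_{\bf k},\phi^\dagger_{-\bf k})$ solves
\begin{equation}\label{eom}
\ddot u+(t^2+E)u=Vu,\qquad V=\begin{pmatrix}0&\bar\Lambda\\ \Lambda&0\end{pmatrix}.
\end{equation}
We allow any real $E$. Let
\begin{equation}
w_0(t)=\frac{e^{i\vartheta}}{\sqrt{2|t|}},\qquad \vartheta=\frac{t^2}{2}+\frac E2\ln|t| .
\end{equation}
This function has positive frequency in the past and negative frequency in the future. On each half-line, let $w$ be the Weber function that solves $\ddot w+(t^2+E)w=0$ with $w=w_0(1+O(t^{-2}))$ and $\dot w=itw_0(1+O(t^{-2}))$. We define two-component amplitudes $c,d$ by
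\begin{equation}\label{cd}
u=wc+\bar wd,\qquad \dot u=\dot wc+\dot{\bar w}d .
\end{equation}

Appendix~\ref{appA} proves the following. Suppose that $|\Lambda|+|\dot\Lambda|$ is bounded. For $t,t'$ of the same sign with $|t|,|t'|\ge T$ and $T$ large,
\begin{equation}\label{tail}
c(t)=U_+(t,t')c(t')+O(T^{-1}),\qquad d(t)=U_-(t,t')d(t')+O(T^{-1}),
\end{equation}
where the unitary matrices $U_\pm$ solve
\begin{equation}\label{U}
i\partial_tU_\pm=\pm\frac{V}{2t}U_\pm,\qquad U_\pm(t',t')=1 .
\end{equation}
The errors are relative to $|c(t')|+|d(t')|$. Their constants depend only on $E$ and on the bound for $|\Lambda|+|\dot\Lambda|$.

It follows that the solutions with $d\to0$ as $t\to-\infty$ form a two-dimensional space, on which $\lim_{t\to-\infty}|c|$ is a Hilbert norm. An orthonormal basis $u^{(1)},u^{(2)}$ of this space defines the initial vacuum. For $t>0$ the operator $c$ is $(b^\dagger_{-\bf k},a^\dagger_{-\bf k})$, where $a^\dagger$ creates particles and $b^\dagger$ creates antiparticles. The occupation numbers are therefore
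\begin{equation}\label{N}
\bar n(t)={\sf N}_{11},\qquad n(t)={\sf N}_{22},\qquad {\sf N}(t)=\sum_{j=1,2}c^{(j)}(t)\,c^{(j)}(t)^\dagger .
\end{equation}

For $\Lambda=\lambda e^{2i\nu t}$ with $\nu\ne0$, Appendix~\ref{appA} also gives $U_\pm=1+O(T^{-1})$. Then $c$ and $d$ have limits $c^\pm,d^\pm$ at $t=\pm\infty$, and
\begin{equation}\label{climit}
c^\pm=\lim_{t\to\pm\infty}\frac{itu+\dot u}{2it\,w_0},\qquad
d^\pm=\lim_{t\to\pm\infty}\frac{itu-\dot u}{2it\,\bar w_0}.
\end{equation}
The Bogoliubov matrix is defined by $c^+=\beta c^-$ for solutions with $d^-=0$, so that ${\sf N}(\infty)=\beta\beta^\dagger$. If $\Lambda$ is smoothly switched off at $|t|\sim T_1$, then $\beta$ changes only by $O(T_1^{-1})$. Our results thus also apply when the interaction vanishes at $t=\pm\infty$, as assumed in Ref.~\cite{EM22}.

\subsection{Case 1: Constant phase}
A constant phase can be absorbed into $\phi$. The fields $\varphi_1$ and $\varphi_2$ then decouple and the vacuum is a product state, so the charge vanishes~\cite{EM22}. For $\Lambda=\lambda$, the combinations $u_1\pm u_2$ obey the Weber equation with $E\mp\lambda$ in place of $E$. The standard connection formula~\cite{KLS} and Eq.~(\ref{tail}) give
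\begin{equation}\label{N0}
{\sf N}(t)=\frac{n_++n_-}{2}+\frac{n_+-n_-}{2}\,\sigma_1+O(t^{-1}),\qquad n_\pm=e^{-\pi(E\mp\lambda)} .
\end{equation}

\subsection{Case 2: Moving phase}\label{moving}
Now let $m^2(t)$ be arbitrary. The vacuum of a mode is described by a $2\times2$ matrix solution $\Phi$ of Eq.~(\ref{real}) whose conserved Wronskians are
\begin{equation}
\Phi^T\dot\Phi-\dot\Phi^T\Phi=0,\qquad \Phi^\dagger\dot\Phi-\dot\Phi^\dagger\Phi=-i .
\end{equation}
The second relation shows that $\Phi$ is invertible, and the first shows that $\dot\Phi\Phi^{-1}$ is symmetric. Write $\dot\Phi\Phi^{-1}=\Gamma-iS$ with $\Gamma$ and $S$ real and symmetric. The second relation then gives $F\equiv\Phi\Phi^\dagger=(2S)^{-1}$, and the equation of motion becomes
\begin{equation}\label{ric}
\dot S=-\Gamma S-S\Gamma,\qquad \Omega=S^2-\Gamma^2-\dot\Gamma .
\end{equation}
Since $\Phi\dot\Phi^\dagger=F\Gamma+i/2$, the charge of the mode is
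\begin{equation}
Q_k=(F\Gamma)_{21}-(F\Gamma)_{12}=[F,\Gamma]_{21}.
\end{equation}

Suppose that $Q_k=0$ on an interval where $\Lambda=|\Lambda|e^{i\theta}\ne0$. There $[S,\Gamma]=0$, so $\dot S=-2\Gamma S$ commutes with $S$. Consider the open set on which $S$ has distinct eigenvalues. In the eigenbasis of $S$, the off-diagonal element of $\dot S$ is the eigenvalue gap times the angular velocity of the basis. The basis is therefore locally constant. The matrix $\Gamma$ is diagonal in it, and by Eq.~(\ref{ric}) so is $\Omega$. The eigenvectors of $\Omega$ lie at the angle $-\theta/2$ modulo $\pi/2$, so $\dot\theta=0$ on this open set.

The set is dense. Indeed, if $S$ were proportional to the unit matrix on a subinterval, the same would hold for $\Gamma=-\dot SS^{-1}/2$ and then for $\Omega$, contradicting $\Lambda\neq0$. By continuity, $\dot\theta=0$ on the whole interval. Together with Case 1, this proves the following criterion.

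\medskip\noindent
\emph{Let $\Lambda(t)$ have no real zeros. For any mass history and any single momentum, the charge generated from the vacuum vanishes at all times if and only if the phase of $\Lambda$ is constant.}
\medskip

Because $\dot Q_k=O(|\Lambda|\tr F)$, a sufficiently fast switch-off at a time when $Q_k\ne0$ leaves a permanent charge. The criterion does not tell us how large the charge is, or whether it survives without a fast switch-off. We turn to these questions next.

\section{The Stokes phenomena for uniform rotation}
In this section $\Lambda=\lambda e^{2i\nu t}$ with $\lambda,\nu>0$. The case $\nu<0$ follows by exchanging the two components of $u$.

\subsection{From the fourth-order equation to a first-order system}
We look for solutions of Eq.~(\ref{eom}) of the form
\begin{equation}\label{lap}
u_j(t)=e^{it^2/2}\int_{\cal C}e^{i(x-x_j)t}\,e^{ix^2/4}\,y_j(x)\,dx,\qquad x_1=\nu,\quad x_2=-\nu .
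\end{equation}
With $X=x-x_j$, one has
\begin{equation}
(\partial_t^2+t^2+E)\,e^{it^2/2+iXt}=(E+i-X^2+2iX\partial_x)\,e^{it^2/2+iXt}.
\end{equation}
After an integration by parts, Eq.~(\ref{eom}) holds provided that
\begin{equation}\label{sys}
y'=\left[(x-\nu\sigma_3)^{-1}\Big(\rho+\frac{i\lambda}{2}\sigma_1\Big)-\frac{i\nu}{2}\sigma_3\right]y,\qquad \rho=-\frac{1+iE}{2},
\end{equation}
and that $(x-\nu\sigma_3)\,y\,e^{ixt+ix^2/4}$ vanishes at the ends of ${\cal C}$.

We need three properties of Eq.~(\ref{sys}).
\begin{itemize}
\item[(a)] The points $x_1,x_2$ are regular singular points with exponents $0$ and $\rho$. Since $\re\rho=-\frac12$, each of them has one holomorphic solution and one solution $y^{(j)}=(x-x_j)^\rho[{\bf e}_j+O(x-x_j)]$ with a holomorphic bracket. Here ${\bf e}_j$ is the $j$-th unit vector.
\item[(b)] Away from $x_1$ and $x_2$ the coefficients are bounded, so solutions grow at most exponentially.
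\item[(c)] On the real axis, direct differentiation shows that $(x-\nu)|y_1|^2+(x+\nu)|y_2|^2$ is locally constant. Hence $y=O(|x|^{-1/2})$ as $x\to-\infty$.
\end{itemize}

Let ${\cal C}_j^+$ and ${\cal C}_j^-$ be the rays from $x_j$ with $\arg(x-x_j)=\pi/4$ and $-3\pi/4$, respectively. Let $u^{(j)}_\pm$ be the integral (\ref{lap}) of $y^{(j)}$ along ${\cal C}_j^\pm$, with that value of the argument. The factor $e^{ix^2/4}$ is a decaying Gaussian on these rays. By (a) and (b), the integrals converge and the boundary terms vanish, so the $u_\pm^{(j)}$ are exact solutions.

Watson's lemma applies to $u^{(j)}_\pm$ as $t\to\pm\infty$. The leading integral is
\begin{equation}
\int X^\rho e^{iXt}dX=\Gamma(\rho+1)\,e^{\pm i\pi(\rho+1)/2}\,|t|^{-\rho-1}.
\end{equation}
The other component of $u$ is $O(|t|^{-3/2})$, and so is $\dot u-itu$. Equation~(\ref{climit}) then gives
\begin{equation}\label{norm}
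u_\pm^{(j)}:\qquad c^\pm=Ke^{\pm i\pi(\rho+1)/2}\,{\bf e}_j,\qquad d^\pm=0,
\end{equation}
with $K=\sqrt2\,\Gamma(\rho+1)e^{i\nu^2/4}$. Up to a common factor, the $u_-^{(j)}$ are the initial positive-frequency modes.

\subsection{The connection formulae}
Let ${\cal C}_\infty$ be a line from $\infty e^{i\pi/4}$ to $\infty e^{-3i\pi/4}$ that passes to the left of both singular points. We first show that an integral $u_\infty$ along this line has $c^+=0$. For large positive $t$, shift the line to $x=-2t+se^{i\pi/4}$ with $s$ real. No singularity is crossed, and we obtain
\begin{equation}
u_\infty=e^{-it^2/2}e^{-i\nu t\sigma_3}G(t),\qquad
G=-e^{i\pi/4}\int_{-\infty}^\infty e^{-s^2/4}\,y(-2t+se^{i\pi/4})\,ds .
\end{equation}
By (b) and (c), both $y$ and $y'$ are bounded on this line by $Ct^{-1/2}e^{C|s|}$. Hence $G$, $\dot G$ and $itu_\infty+\dot u_\infty$ are all $O(t^{-1/2})$, and Eq.~(\ref{climit}) gives $c^+=0$. Below, $u_\infty$ stands for any integral of this kind.

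Now consider $u_-^{(2)}$. The ray ${\cal C}_2^-$ can be deformed into ${\cal C}_2^+$ followed by ${\cal C}_\infty$. The region swept out does not contain $x_1$. The argument of $x-x_2$ decreases from $-3\pi/4$ to $-7\pi/4$, so
\begin{equation}\label{con2}
u_-^{(2)}=e^{-2\pi i\rho}\,u_+^{(2)}+u_\infty .
\end{equation}

For $u^{(1)}_-$ the other singular point is in the way. Deform ${\cal C}_1^-$ into the real segment from $\nu$ to $-\nu$, followed by ${\cal C}_2^-$. On the segment we have $\arg(x-\nu)=-\pi$, and we write
\begin{equation}\label{gamma}
y^{(1)}=\gamma\,y^{(2)}+y_{\rm reg},
\end{equation}
where $\arg(x+\nu)=0$ and $y_{\rm reg}$ is holomorphic at $-\nu$. Pushing the segment upwards turns it into ${\cal C}_1^+$ minus ${\cal C}_2^+$. The three rays contribute as follows.
\begin{itemize}
\item On ${\cal C}_1^+$ the argument of $x-\nu$ is $-7\pi/4$, which gives $e^{-2\pi i\rho}u_+^{(1)}$.
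\item The reversed ray ${\cal C}_2^+$ gives $-\gamma u_+^{(2)}$, minus the integral of $y_{\rm reg}$ along ${\cal C}_2^+$.
\item The ray ${\cal C}_2^-$ is deformed as for Eq.~(\ref{con2}). It gives $\gamma e^{-2\pi i\rho}u_+^{(2)}+u_\infty$, plus the integral of $y_{\rm reg}$ along ${\cal C}_2^+$.
\end{itemize}
The integrals of $y_{\rm reg}$ along ${\cal C}_2^+$ cancel, leaving
\begin{equation}\label{con1}
u_-^{(1)}=e^{-2\pi i\rho}\,u_+^{(1)}+\gamma\,(e^{-2\pi i\rho}-1)\,u_+^{(2)}+u_\infty .
\end{equation}
Combining Eqs.~(\ref{norm}), (\ref{con2}) and (\ref{con1}), we find
\begin{equation}\label{beta}
\beta=-i\begin{pmatrix}e^{-\pi E/2}&0\\ 2\gamma\cosh(\pi E/2)&e^{-\pi E/2}\end{pmatrix}.
\end{equation}
The matrix is triangular, and its diagonal does not depend on the interaction. From ${\sf N}=\beta\beta^\dagger$,
\begin{equation}\label{nn}
\bar n=e^{-\pi E},\qquad n-\bar n=4|\gamma|^2\cosh^2\frac{\pi E}{2}.
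\end{equation}
The rotation adds particles and leaves the antiparticle number unchanged.

\subsection{The off-diagonal coefficient and a sum rule}
To calculate $\gamma$, set $x=\nu\tanh\tau$ on the segment and define
\begin{equation}
\xi_1=e^{-\frac i2(E\ln\cosh\tau+\Theta)}\sqrt{\nu-x}\;y_1,\qquad
\xi_2=e^{-\frac i2(E\ln\cosh\tau-\Theta)}\sqrt{\nu+x}\;y_2,
\end{equation}
where $\Theta=E\tau-\nu^2\tanh\tau$. Equation~(\ref{sys}) becomes
\begin{equation}\label{ZS}
\frac{d\xi}{d\tau}=\begin{pmatrix}0&\bar qe^{-iE\tau}\\ qe^{iE\tau}&0\end{pmatrix}\xi,\qquad
q(\tau)=\frac{i\lambda}{2}\sech\tau\;e^{-i\nu^2\tanh\tau}.
\end{equation}
This is the defocusing Zakharov-Shabat problem for a chirped pulse, with $E$ as the spectral parameter. Its transfer matrix from $\tau=-\infty$ to $+\infty$ is
\begin{equation}
{\sf T}=\begin{pmatrix}A&\bar B\\ B&\bar A\end{pmatrix},\qquad |A|^2-|B|^2=1 .
\end{equation}
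Iterating Eq.~(\ref{ZS}) gives
\begin{equation}\label{series}
B=\sum_{r=0}^\infty\ \int\limits_{\tau_1>\dots>\tau_{2r+1}}
q(\tau_1)\bar q(\tau_2)\cdots q(\tau_{2r+1})\,e^{iE(\tau_1-\tau_2+\dots+\tau_{2r+1})}\,d^{2r+1}\tau .
\end{equation}
For real $E$, the $r$-th term is bounded by $(\pi\lambda/2)^{2r+1}/(2r+1)!$. The series therefore converges for all parameters. Since $q=O(e^{-|\tau|})$, the same argument shows that $B$ is analytic for $|\im E|<1$.

The solution $y^{(1)}$ in Eq.~(\ref{gamma}) has $\xi_2(+\infty)=0$ and $|\xi_1(+\infty)|=|e^{-i\pi\rho}|=e^{-\pi E/2}$. At the other end, $|\xi_2(-\infty)|=|\gamma|$. Inverting ${\sf T}$ gives $|\gamma|=e^{-\pi E/2}|B|$, and Eq.~(\ref{nn}) becomes
\begin{equation}\label{dnB}
n-\bar n=(1+e^{-\pi E})^2|B|^2 .
\end{equation}
This is the first form of Eq.~(\ref{main}).

We now use the first trace identity of the system (\ref{ZS})~\cite{FT}. It states that $\int_{\mathbb R}\ln(1+|B|^2)\,dE=2\pi\int_{\mathbb R}|q|^2d\tau$ for every Schwartz function $q$. Here $\int|q|^2d\tau=\lambda^2/2$, so
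\begin{equation}\label{sum}
\int_{-\infty}^{\infty}\ln\left[1+\frac{n-\bar n}{(1+\bar n)^2}\right]dE=\pi\lambda^2 .
\end{equation}
The right side does not depend on the rotation rate. Restricted to the physical range $E\ge m_0^2/gv$, the identity gives an upper bound.

The sum rule also shows that the analytic function $B$ does not vanish identically, so its real zeros are isolated. \emph{For every nonzero $\Lambda_0$ and $\dot\theta$, the asymmetry is nonzero at all but isolated momenta, and it always has the sign of $\dot\theta$.}

\subsection{The monodromy and the Floquet exponent}
Let $\varpi=e^{2\pi i\rho}=-e^{\pi E}$. The monodromy of Eq.~(\ref{sys}) around $x_j$ is $1+(\varpi-1)\Pi_j$, where $\Pi_j$ projects on $y^{(j)}$ along the holomorphic solution. At $x_1$, the singular and holomorphic solutions have $\xi(+\infty)\propto{\bf e}_1$ and ${\bf e}_2$, respectively. At $x_2$ they have $\xi(-\infty)\propto{\bf e}_2$ and ${\bf e}_1$. Therefore
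\begin{equation}
\tr\Pi_1\Pi_2=({\sf T}^{-1})_{21}{\sf T}_{12}=-|B|^2 .
\end{equation}
The monodromy $M$ around both points is the product of the two local ones. It has $\det M=\varpi^2$ and
\begin{equation}
\frac{\tr M}{\varpi}=2-\frac{(\varpi-1)^2}{\varpi}|B|^2=2+e^{\pi E}(n-\bar n).
\end{equation}
The eigenvalues of $M/\varpi$ are thus $e^{\pm\pi\ell}$ with real $\ell\ge0$, and $n-\bar n=4e^{-\pi E}\sinh^2(\pi\ell/2)$. This completes the derivation of Eq.~(\ref{main}).

The exponent $\ell$ can be estimated on a circle, where no cancellation of large terms occurs. Put
\begin{equation}
\Sigma=\sqrt{1+E^2}+\lambda,\qquad R=\sqrt{\Sigma+\nu^2},\qquad \delta=\nu R .
\end{equation}
On the circle $x=Re^{i\alpha}$ write $y=(x^2-\nu^2)^{\rho/2}\eta$. The monodromy of $\eta$ is $M/\varpi$, and
\begin{equation}\label{circ}
\frac{d\eta}{d\alpha}=\Big(-\frac\lambda2h\,\sigma_1+W\Big)\eta,
\end{equation}
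where
\begin{equation}
h=\frac{x^2}{x^2-\nu^2},\qquad
W=\sigma_3\left[\frac{\nu x}{2}+\frac{i\nu x}{x^2-\nu^2}\Big(\rho+\frac{i\lambda}{2}\sigma_1\Big)\right].
\end{equation}
Since $R>\nu$, we have $\re h>\frac12$ and $\int_0^{2\pi}h\,d\alpha=2\pi$. The choice of $R$ gives $\|W\|\le\delta$. It follows that $d\ln|\eta|/d\alpha\le\frac\lambda2\re h+\delta$, and so, for all parameters,
\begin{equation}\label{upper}
\ell\le\lambda+2\delta .
\end{equation}
As $\delta=O(\sqrt E)$ at large $E$, the asymmetry decays exponentially in $k^2$. The total charge density is finite.

For a two-sided estimate, assume $4\delta<\lambda$. Let $\eta_+$ and $\eta_-$ be the components with $\sigma_1=-1$ and $+1$. The matrix $W$ anticommutes with $\sigma_1$, so it has only off-diagonal entries $p_1,p_2$ in this basis, with $|p_j|\le\delta$. The ratio $r=\eta_-/\eta_+$ obeys
\begin{equation}
\frac{dr}{d\alpha}=-\lambda hr+p_2-p_1r^2 .
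\end{equation}
On the circle $|r|=r_0\equiv4\delta/\lambda<1$,
\begin{equation}
\frac{d|r|}{d\alpha}\le-2\delta+\delta(1+r_0^2)<0 .
\end{equation}
The period map thus sends the disc $|r|\le r_0$ into itself, and Brouwer's theorem gives a periodic solution. The corresponding multiplier is
\begin{equation}
\exp\Big(\pi\lambda+\int_0^{2\pi}p_1r\,d\alpha\Big),\qquad
\Big|\int_0^{2\pi}p_1r\,d\alpha\Big|\le\frac{8\pi\delta^2}{\lambda}<\frac{\pi\lambda}{2}.
\end{equation}
Its modulus exceeds one, so it equals $e^{\pi\ell}$. We conclude that
\begin{equation}\label{bound}
|\ell-\lambda|\le\frac{8\delta^2}{\lambda}\qquad\text{whenever}\quad4\delta<\lambda .
\end{equation}

\subsection{Slow rotation and the semiclassical limit}
First let $\nu\to0$ at fixed $E$ and $\lambda$. Equation~(\ref{bound}) gives
\begin{equation}\label{slowlim}
n-\bar n=4e^{-\pi E}\sinh^2\frac{\pi\lambda}{2}+O(\nu^2).
\end{equation}
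The bound (\ref{upper}) allows us to integrate over momenta by dominated convergence. For either direction of rotation, the charge density has the limit
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}(n-\bar n)\ \longrightarrow\ \sgn(\dot\theta)\,\frac{(gv)^{3/2}}{2\pi^3}\,e^{-\pi m_0^2/gv}\sinh^2\frac{\pi\Lambda_0}{2gv}.
\end{equation}
An arbitrarily slow rotation leaves a finite charge. This is consistent with Case 1 because the limits $t\to\infty$ and $\dot\theta\to0$ do not commute, as Section~\ref{slow} makes explicit.

Next consider the scaling of Ref.~\cite{EM22}, namely $\hbar^2\ddot\varphi+\Omega\varphi=0$ with $\Omega(t)$ fixed and $\hbar\to0$. Equation~(\ref{par}) is replaced by
\begin{equation}
E=\frac{k^2+m_0^2}{\hbar gv},\qquad\lambda=\frac{\Lambda_0}{\hbar gv},\qquad\nu^2=\frac{\hbar\dot\theta^2}{4gv}.
\end{equation}
Now $\delta$ stays bounded while $\lambda\to\infty$, so Eq.~(\ref{bound}) gives $\ell=\lambda+O(\hbar)$. Using $n=e^{-\pi E}(2\cosh\pi\ell-1)$, we find
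\begin{equation}\label{semi}
n=e^{-\pi(k^2+m_0^2-\Lambda_0)/\hbar gv}\,[1+O(\hbar)],\qquad
\frac{\bar n}{n}=e^{-\pi\Lambda_0/\hbar gv}\,[1+O(\hbar)].
\end{equation}
The asymmetry is as large as the whole yield. This includes the range $k^2+m_0^2>\Lambda_0$, in which $\Omega$ is positive at all times. Yet $(\re\Lambda)^2+(\im\Lambda)^2=\Lambda_0^2$ has no zero in the complex plane. Equation~(\ref{semi}) therefore contradicts the turning-point criterion in the very limit in which it was formulated.

One can see what the criterion misses, although the proof does not rely on this. In the rotating frame, the characteristic roots of Eq.~(\ref{eom}) are
\begin{equation}
p^2=\omega^2+\nu^2\pm\sqrt{4\nu^2\omega^2+\lambda^2},\qquad\omega^2=t^2+E .
\end{equation}
The two branches meet at $t=\pm i\sqrt{E+\lambda^2/4\nu^2}$. In the original units these points lie at $|t|\simeq\Lambda_0/(\hbar gv\dot\theta)$. They move to infinity as $\hbar\to0$, so they do not appear among the turning points of the leading WKB equation. They still matter because the two frequencies become degenerate at large $t$.

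\section{Slowly varying backgrounds}\label{slow}
Let $\Lambda(t)=L(\epsilon t)$, where $L$ and $L'$ are bounded and $L(0)=\lambda>0$. Both the modulus and the phase may vary, and $L$ may have compact support.

Consider the equations for a complex $Z(s)$ and a real $P(s)$,
\begin{equation}\label{bloch}
s\,\frac{dP}{ds}=\im(LZ),\qquad s\,\frac{dZ}{ds}=-i\bar LP .
\end{equation}
Their flow is a rotation of the vector $(\re Z,\im Z,P)$. At $(Z,P)=(1,0)$ the right sides are $O(s)$. Solutions started there at $s=s_0$ therefore converge as $s_0\to0$. The limit is the unique solution with $(Z,P)=(1,0)+O(s)$, and $Z,P$ denote this solution from now on.

Set $T=\epsilon^{-1/2}$ and compare with the constant background $\Lambda=\lambda$ in three steps.
\begin{enumerate}
\item At $t=-T$, Eq.~(\ref{tail}) shows that for both backgrounds $d^{(j)}=O(T^{-1})$, and that the $c^{(j)}$ are orthonormal up to $O(T^{-1})$. The choice of orthonormal basis does not affect ${\sf N}$.

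\item For $|t|\le T$, use the variables $(u,\dot u)$ on a fixed interval around zero and $(c,d)$ outside it. We have $|\Lambda-\lambda|=O(\epsilon|t|)$ and $|w|^2=O(|t|^{-1})$, so the coefficients of the two linear systems differ by $O(\epsilon)$. The propagator of the constant background is uniformly bounded by Eq.~(\ref{tail}). By Gronwall's inequality, the transfer matrices differ by $O(\epsilon T)$. Hence ${\sf N}(T)$ is given by Eq.~(\ref{N0}) up to $O(\sqrt\epsilon)$.

\item For $t\ge T$, Eq.~(\ref{tail}) gives ${\sf N}(t)=U_+{\sf N}(T)U_+^\dagger+O(\sqrt\epsilon)$ with $U_+=U_+(t,T)$. Write
\[
U_+\sigma_1U_+^\dagger=\begin{pmatrix}-\tilde P&\tilde Z\\ \bar{\tilde Z}&\tilde P\end{pmatrix}.
\]
By Eq.~(\ref{U}), the pair $(\tilde Z,\tilde P)$ solves Eq.~(\ref{bloch}) in $s=\epsilon t$ and equals $(1,0)$ at $s=\sqrt\epsilon$. Since the flow preserves distances, it stays within $O(\sqrt\epsilon)$ of $(Z,P)$.
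\end{enumerate}
We obtain, uniformly for $t\ge\epsilon^{-1/2}$,
\begin{equation}\label{fact}
\boxed{\ n(t)-\bar n(t)=(n_+-n_-)\,P(\epsilon t)+O(\sqrt\epsilon)\ }
\end{equation}
where $n_+-n_-=2e^{-\pi E}\sinh\pi\lambda$.

The two Stokes phenomena of Case 1 create unequal numbers of neutral quanta near $t=0$. The moving phase turns this imbalance into charge at $t\sim1/\epsilon$, much as in baryogenesis by particle-antiparticle oscillations~\cite{IMR}. Only the probabilities $n_\pm$ enter, and the relative phase of the two Stokes multipliers drops out. If $P\equiv0$, then Eq.~(\ref{bloch}) forces $Z\equiv1$ and $\im L\equiv0$. So any motion of the phase after the passage, other than a change of sign of $L$, produces a charge of order $\epsilon^0$.

For $L=\lambda e^{is}$, Eq.~(\ref{U}) reduces to Kummer's equation. One finds $P=|\psi_2|^2-|\psi_1|^2$ with
\begin{equation}
\psi_{1,2}=\frac{s^{-i\lambda/2}}{\sqrt2}\;{}_1F_1\Big(-\frac{i\lambda}{2};1-i\lambda;\mp is\Big).
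\end{equation}
The large-$s$ asymptotics give $|\psi_2/\psi_1|^2\to e^{\pi\lambda}$, that is, $P(\infty)=\tanh(\pi\lambda/2)$. Equation~(\ref{fact}) then reproduces the leading term of Eq.~(\ref{slowlim}), by a route independent of the contour integrals.

Finally, take the oscillating phase $\theta=\theta_0\cos\epsilon t$ considered in Ref.~\cite{EM22}. After removing a constant phase, $L=\lambda e^{i\theta_0(\cos s-1)}$. The Frobenius expansion of Eq.~(\ref{bloch}) gives
\begin{equation}
P(s)=-\frac{\lambda\theta_0}{4+\lambda^2}\,s^2+O(s^4).
\end{equation}
The truncated coupling $\lambda[1+i\theta_0(\cos s-1)]$ gives the same coefficient. The charge at first order in $\theta_0$ is therefore a property of the exact model.

\section{Conclusions and discussions}
We have obtained a quantitative description of asymmetric scalar preheating. For any mass history and nonvanishing $\Lambda$, charge is generated precisely when the phase of $\Lambda$ moves. For a linear passage with uniform rotation, the spectra are given exactly by Eq.~(\ref{main}). One species is unaffected by the interaction, and the excess of the other obeys the sum rule (\ref{sum}). For slow backgrounds, the asymmetry takes the factorized form (\ref{fact}).

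Let us compare with Ref.~\cite{EM22}. Its observation that a Bogoliubov transformation acting separately on $\varphi_1$ and $\varphi_2$ gives no asymmetry remains valid. However, the mixing does not have to come from a zero of $(\re\Lambda)^2+(\im\Lambda)^2$. It can come from the degeneracy of the frequencies at large $t$, and then it can make the production completely asymmetric.

Our calculation has limitations. For general $\nu$, the coefficient $B$ is a convergent series and is elementary only in limits. The quantitative results describe a single passage without backreaction, decay or cosmic expansion. To use them in an oscillating background, the approximation $m^2\simeq m_0^2+g^2v^2t^2$ must hold until the conversion into charge is complete. We have not addressed whether new Stokes lines contribute in other backgrounds.

\appendix
\section{The asymptotic states}\label{appA}
We prove Eq.~(\ref{tail}). The Wronskian is $\bar w\dot w-w\dot{\bar w}=i\sgn t$. Equations~(\ref{eom}) and (\ref{cd}) give $\dot c=-i\sgn(t)\,\bar wVu$ and $\dot d=i\sgn(t)\,wVu$. Inserting the asymptotic form of $w$,
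\begin{equation}
\dot c=-\frac{iV}{2t}\big(c+e^{-2i\vartheta}d\big)+O(|t|^{-3}),\qquad
\dot d=\frac{iV}{2t}\big(d+e^{2i\vartheta}c\big)+O(|t|^{-3}),
\end{equation}
where the errors are linear in $(c,d)$. Define
\begin{equation}
\tilde c=c-\frac{e^{-2i\vartheta}}{4t^2}Vd,\qquad \tilde d=d-\frac{e^{2i\vartheta}}{4t^2}Vc .
\end{equation}
Since $\dot\vartheta=t+O(|t|^{-1})$, the oscillating terms cancel. As $V$ and $\dot V$ are bounded,
\begin{equation}
\dot{\tilde c}=-\frac{iV}{2t}\tilde c+O(t^{-2}),\qquad
\dot{\tilde d}=\frac{iV}{2t}\tilde d+O(t^{-2}).
\end{equation}
The leading evolution is unitary, and the remainder has an integral of order $T^{-1}$ over $|t|\ge T$. Gronwall's inequality gives Eq.~(\ref{tail}).

Now let $\Lambda=\lambda e^{2i\nu t}\chi(t/T_1)$ with $\nu\neq0$. Here either $\chi\equiv1$, or $\chi$ is a fixed smooth function of compact support that equals one on $[-1,1]$. In
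\begin{equation}
U_\pm(t,t')-1=\mp i\int_{t'}^t\frac{V(s)}{2s}\,U_\pm(s,t')\,ds,
\end{equation}
integrate the factors $e^{2i\nu s}$ and $e^{-2i\nu s}$ by parts. The derivative of $\chi(s/T_1)U_\pm/s$ is $O(s^{-2})$, uniformly in $T_1$. Hence $U_\pm=1+O(T^{-1})$ at fixed $\lambda$ and $\nu$. The backgrounds with and without the cutoff agree for $|t|\le T_1$, and outside this interval the amplitudes change by $O(T_1^{-1})$. Their Bogoliubov matrices therefore differ by $O(T_1^{-1})$.

\section{The relation to the Landau-Zener transition}\label{appLZ}
For uniform rotation, define $\Psi=e^{i\nu t\sigma_3}u$ and $\Xi=(-i\partial_t-\nu\sigma_3-t)\Psi$. Equation~(\ref{eom}) becomes
\begin{equation}
-i\frac{d}{dt}\begin{pmatrix}\Psi\\ \Xi\end{pmatrix}
=\begin{pmatrix}t+\nu\sigma_3&1\\ E+i-\lambda\sigma_1&-t+\nu\sigma_3\end{pmatrix}\begin{pmatrix}\Psi\\ \Xi\end{pmatrix}.
\end{equation}
This describes two crossing bands, each with two parallel levels. The matrix $\beta$ connects states within one band. For Hermitian couplings, the survival amplitudes in such a band are given by the Brundobler-Elser formula, and transitions in one direction are forbidden~\cite{BE,Shytov,Sinitsyn}. Equation~(\ref{beta}) has the same pattern. Our couplings are not Hermitian, and the remaining off-diagonal element is not fixed by those rules. For these reasons we derived the whole matrix directly.

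\end{document}
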